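\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{choice}[equation]{Choice}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Boot}{\mathfrak B}
\newcommand{\Fin}{\mathfrak T}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\mathfrak p}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Fr}{\mathcal K}
\DeclareMathOperator{\Hom}{Hom}
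\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}

\title{A universal coefficient theorem for actions of compact Lie groups on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a universal coefficient theorem and a K\"unneth theorem in equivariant Kasparov theory for every compact Lie group $G$, inverting only the number of components of $G$. The invariant is the $K$-theory of the Cartan subgroups, as a module over an explicit ring of divided difference operators of global dimension $\operatorname{rank}(G)+1$. This generalises the theorem of Rosenberg and Schochet for connected groups with torsion-free fundamental group, and that of Meyer and Nadareishvili for finite groups. We also prove that no generator has an endomorphism ring of finite global dimension unless the number of components is inverted.
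\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The universal coefficient theorem of Rosenberg and Schochet \cite{RS87} computes Kasparov groups from $K$-theory. It turns a classification of $C^*$-algebras up to $\KK$-equivalence into a classification by an algebraic invariant. Gabe and Szab\'o \cite{GS} have classified a large class of group actions up to equivariant $\KK$-equivalence, so the same step is needed for the category $\KK^G$.

For compact Lie groups the basic result is again due to Rosenberg and Schochet \cite{RS86}, who built on the K\"unneth theorem of Hodgkin, Snaith and McLeod \cite{Hod,Sna,McL}. If $G$ is connected and $\pi_1G$ is torsion-free, the representation ring $R(G)$ has finite global dimension, and for $A$ in a bootstrap class there is a spectral sequence
\begin{equation}\label{eq:RS}
\Ext^{*,*}_{R(G)}(K^G_*(A),K^G_*(B))\Longrightarrow \KK^G_*(A,B),
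\end{equation}
together with a K\"unneth spectral sequence. These statements fail already for $G=\Z/2$ (see \cite{Ros}). The problem left open is to find, for a general compact Lie group, an invariant and a ring that take the place of $K^G_*$ and $R(G)$.

Most of the progress concerns finite groups. K\"ohler \cite{Koh} proved a universal coefficient theorem for groups of prime order. Dell'Ambrogio \cite{Del} constructed spectral sequences based on Mackey functors, in general of infinite length. Bouc, Dell'Ambrogio and Martos \cite{BDM} treated the rational case, and Meyer and Nadareishvili \cite{MNa} obtained a short exact sequence after inverting $|G|$. For connected groups with torsion in $\pi_1G$, Meyer and Nest \cite{MN07} showed how projective representations enter, and Harada, Landweber and Sjamaar \cite{HLS} recovered the $K_G$-theory of a space from the action of the Demazure operators on its $K_T$-theory. To our knowledge there has been no theorem like \eqref{eq:RS}, even rationally, for general disconnected groups of positive dimension, such as the orthogonal groups.

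In this paper we determine exactly when a ring of finite global dimension can replace $R(G)$, and we construct it whenever it exists. The answer has the shape of Greenlees' algebraic model for a torus \cite{Gre}: an abelian category whose dimension is governed by the rank, and a finite Adams spectral sequence.

\subsection{The main result}
Let $G$ be a compact Lie group of rank $r$, with component group $\Gamma$ of order $n$. Let $k$ be a subring of $\Q$, and put $\ell=r$ if $k=\Q$ and $\ell=r+1$ otherwise. We write $\Boot^G$ for the equivariant bootstrap class of \cite{DEM}, which contains all actions on separable type I algebras. We write $B_k$ for the tensor product of $B$ with the UHF algebra whose $K_0$-group is $k$, so that $B_\Z=B$.

Suppose that $1/n\in k$. Each conjugacy class of cyclic subgroups $c\leq\Gamma$ gives a Cartan subgroup $H_c=S_c\times\Z/m_c$ of $G$, where $S_c$ is a torus, with finite Weyl group $W_c=N_G(H_c)/H_c$. The ring $R(H_c)\otimes k$ has a direct factor $R_c=k[\zeta_{m_c}]\otimes R(S_c)$, a domain whose fraction field we call $\Fr_c$. Our invariant is
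\[
F(A):=\bigoplus_c F_c(A),\qquad F_c(A):=K^{H_c}_*(A)\otimes_{R(H_c)}R_c .
\]
It is a $\Z/2$-graded module over $R:=\prod_cR_c$.

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group and suppose $1/n\in k$. There is a Noetherian ring $\Lambda=\prod_c\Lambda_c$, with $R_c\rtimes W_c\subseteq\Lambda_c\subseteq\Fr_c\rtimes W_c$, which acts naturally on $F$ and has the following properties.
\begin{enumerate}
\item Every $\Lambda$-module $M$ satisfies $\pd_\Lambda M=\pd_RM$, and the global dimension of $\Lambda$ is $\ell$.
\item The $\Lambda$-module $F(\C)=R$ is projective, and $K^G_*(B)\otimes k\cong\Hom_\Lambda(R,F(B))$ for all $B$.
\item For $A\in\Boot^G$ and all $B$ there is a natural spectral sequence
\[
E_2^{s,t}=\Ext^{s,t}_\Lambda(F(A),F(B))\Longrightarrow\KK^G_{s+t}(A,B_k).
\]
\item For $A\in\Boot^G$ and all $B$ there is a natural spectral sequence of $\Lambda$-modules
\[
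E^2_{s,t}=\Tor^R_{s,t}(F(A),F(B))\Longrightarrow F(A\otimes B)_{s+t}.
\]
The $\Lambda$-module $E^2$ depends only on the $\Lambda$-modules $F(A)$ and $F(B)$. Applying $\Hom_\Lambda(R,-)$ gives a spectral sequence converging to $K^G_*(A\otimes B)\otimes k$.
\end{enumerate}
The spectral sequences are concentrated in $0\leq s\leq\ell$ and converge strongly.
\end{theorem}

For connected $G$ we may take $k=\Z$. Theorem \ref{thm:residue} describes $\Lambda$ by conditions on poles and residues. When $\ell\leq2$ we obtain a complete algebraic classification of the $k$-local objects of $\Boot^G$ (Corollary \ref{cor:class}).

The hypothesis on $k$ cannot be weakened by choosing a different invariant. For any $k\subseteq\Q$, let $\Fin^G_k$ be the thick subcategory of $\KK^G$ generated by the algebras $C(G/J)_k$, where $J$ runs over the closed subgroups of $G$.

\begin{theorem}\label{thm:converse}
The thick subcategory $\Fin^G_k$ has a generator whose graded endomorphism ring has finite global dimension if and only if $1/n\in k$.
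\end{theorem}

At a prime dividing $n$ one can still hope for a theorem of K\"ohler's kind, in which the ring has infinite global dimension but the modules that occur have short resolutions. We do not address that question.

The proof of Theorem \ref{thm:main} reduces everything to the abelian groups $H_c$, in two steps. First, the part of $A$ supported over $c$ is a natural retract of $C(G/H_c)\otimes A$. For this we combine Atiyah's holomorphic induction \cite{Ati} with the Euler characteristic transfer \cite{BG}, and the only denominators are products of primes dividing $n$. Second, the $H_c$-equivariant $K$-theory of $G/H_c$ becomes projective over $R_c$. Following Segal \cite{SegR,SegK}, each prime ideal of $R_c$ corresponds to a subgroup of $H_c$, and we show that the fixed set of this subgroup is a union of flag manifolds. A projective module is determined by its localisations in codimension one, and this gives the description of $\Lambda$. The last argument is that of Chang and Skjelbred \cite{CS}, and its outcome extends the residue description of Hecke algebras by Ginzburg, Kapranov and Vasserot \cite{GKV}.

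\subsection{Outline of the paper}
Section \ref{sec:sub} sets up the correspondence between prime ideals and subgroups. Its essential result is Proposition \ref{prop:proj}. Section \ref{sec:change} compares $G$ with its Cartan subgroups, starting from the splitting of Lemma \ref{lem:split}. In Section \ref{sec:main} we construct $\Lambda$, compute its global dimension and describe it explicitly. Section \ref{sec:ss} contains the spectral sequences and the classification. Theorem \ref{thm:converse} is proved in Section \ref{sec:converse}. The Appendix lists the facts on $\KK^G$ that we use.

\subsection{Notation and Conventions}
All $C^*$-algebras are separable and all subgroups are closed. Lie algebras are written in lower case gothic letters. Gradings are over $\Z/2$. For an object $X$, we write $\add(X)$ for the class of retracts of finite sums of copies of $X$, and $X^\vee$ for the dual of $X$ when it exists. The full subcategories of $k$-local objects are $\KK^G_k$ and $\Boot^G_k$, and their tensor unit is $\one_k=\C_k$. Until Section \ref{sec:converse} we assume $1/n\in k$.

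\section{Prime ideals and subgroups}\label{sec:sub}
In this section we attach a subgroup of $H_c$ to each prime ideal of $R_c$, and compute its fixed points on $G/H_c$.

\subsection{Cartan subgroups}
Fix a maximal torus $T$ of the identity component $G^0$, and a Borel subalgebra of $\lie g_\C$ containing $\lie t$. Let $L\leq G$ be its stabiliser. The group $G$ acts holomorphically on the variety of Borel subalgebras, and $G^0$ acts transitively with stabiliser $T$. Hence
\[
G/L=G^0/T,\qquad L/T=\Gamma .
\]
In particular $\Gamma$ acts on $T$.

\begin{lemma}\label{lem:cartan}
Let $\gamma\in\Gamma$ have order $d$, and let $S$ be the identity component of $T^\gamma$. Then $\gamma$ has a lift $g\in L$ of finite order $m$ such that $\langle g\rangle\cap S=1$, and such that $m$ and $d$ have the same prime factors. The abelian group $H=S\times\langle g\rangle$ satisfies $\lie g^H=\lie s$.
\end{lemma}
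\begin{proof}
Any lift $g_0$ centralises $S$, and $g_0^d\in T^\gamma$. Since $T^\gamma/S$ is finite, there is a least $j\geq 1$ with $g_0^j\in S$. As $S$ is divisible, some $g_1\in g_0S$ has order $j$, and then $\langle g_1\rangle\cap S=1$. Write $g_1=gg'$ in $\langle g_1\rangle$, where the order of $g'$ is prime to $d$ and the order of $g$ involves only primes dividing $d$. The image of $g'$ in $\langle\gamma\rangle$ is trivial, so $g$ is the required lift.

The sum of the positive coroots gives a regular element of $\lie t$ fixed by $\Gamma$. It lies in $\lie s$, so $\lie g^S=\lie t$ and $\lie g^H=\lie t^\gamma=\lie s$.
\end{proof}

\begin{choice}
Choose a representative $c=\langle\gamma\rangle$ of each conjugacy class of cyclic subgroups of $\Gamma$, and a group $H_c=S_c\times\Z/m_c$ as in Lemma \ref{lem:cartan}. When $c$ is fixed we write $H$, $S$, $m$ and $W$ without the index.
\end{choice}

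By the lemma $W=N_G(H)/H=(G/H)^H$ is finite, so $H$ is a Cartan subgroup in the sense of \cite{SegR}. For $c=1$ we have $H=T$.

Let $e_c$ be the characteristic function of the set of elements of $\Gamma$ that generate a conjugate of $c$. The sum of a character over this set is a Galois invariant algebraic integer, so $ne_c\in R(\Gamma)$. Thus the $e_c$ are orthogonal idempotents of $R(G)\otimes k$ with sum $1$.

Since $m$ and $d$ have the same prime factors, an element of $H$ maps to a generator of $c$ exactly when it maps to a generator of $H/S$. So $e_c$ selects the factor of $k[x]/(x^m-1)$ given by the $m$-th cyclotomic polynomial:
\begin{equation}\label{eq:Rc}
R_c:=e_c(R(H)\otimes k)=k[\zeta_m]\otimes R(S).
\end{equation}
This is a Laurent polynomial ring over a Dedekind domain, or over a field if $k=\Q$. It is a regular domain of dimension at most $\ell$, and it is a localisation of $R(H)$.

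\subsection{The subgroup of a prime ideal}
\begin{definition}
For a prime ideal $\p$ of $R_c$, let $D_\p\leq H$ be the common kernel of the characters $\chi$ of $H$ such that $\chi\equiv1\bmod\p$.
\end{definition}
These characters form a group. By Pontryagin duality they are exactly the characters that are trivial on $D_\p$.

\begin{lemma}\label{lem:support}
Let $D=D_\p$. Then $DS=H$, and $\dim H/D$ is at most the height of $\p$. For a closed smooth $H$-manifold $M$, the restriction $K_H^*(M)\to K_H^*(M^D)$ becomes an isomorphism after tensoring over $R(H)$ with $(R_c)_\p$.
\end{lemma}
\begin{proof}
A non-trivial character of $H/S$ maps to an $m$-th root of unity $\zeta\neq1$ in $R_c$. The element $1-\zeta$ divides $m$, so it is a unit and does not lie in $\p$. Hence no non-trivial character is trivial on both $D$ and $S$, that is, $DS=H$.

Let $\chi_1,\dots,\chi_j$ be a basis of the characters of the torus $H/D$. Their restrictions to $S$ are independent, so $R_c$ is free over the Laurent polynomial ring $k[\zeta_m][\chi_1^{\pm1},\dots,\chi_j^{\pm1}]$. Thus the $\chi_i-1$ form a regular sequence in $\p$, and $\p$ has height at least $j$.

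The last statement is Segal's localisation theorem. The space $M$ is obtained from $M^D$ by attaching finitely many cells of types $H/J$ with $D\not\leq J$. For each such $J$ there is a character $\chi$ trivial on $J$ but not on $D$. Then $\chi-1$ annihilates $K^*_H(H/J)=R(J)$ and is a unit in $(R_c)_\p$.
\end{proof}

\begin{lemma}\label{lem:flags}
Let $D\leq H$ satisfy $DS=H$, and let $Z$ be the identity component of the centraliser of $D$ in $G$. Then $S$ is a maximal torus of $Z$, and every component of $(G/H)^D$ is a $Z$-orbit isomorphic to $Z/S$.
\end{lemma}
\begin{proof}
We have $S\leq Z$ and $\lie z^S=\lie g^{DS}=\lie s$, so $S$ is a maximal torus of $Z$.

Let $xH$ be fixed by $D$, so that $D\leq xHx^{-1}$. The tangent space of the fixed set at $xH$ is $(\lie g/\mathrm{Ad}_x\lie s)^D$. By averaging, this is the image of $\lie g^D=\lie z$. So the $Z$-orbits are open in the fixed set, and they are its components.

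The stabiliser of $xH$ in $Z$ is the abelian group $Z\cap xHx^{-1}$. It contains $xSx^{-1}$, because this torus commutes with $D$. By dimension $xSx^{-1}$ is a maximal torus of $Z$, hence a maximal abelian subgroup. So it is the whole stabiliser.
\end{proof}

\begin{proposition}\label{prop:proj}
The $R_c$-module $N_c:=K_H^*(G/H)\otimes_{R(H)}R_c$ is finitely generated, projective and concentrated in degree $0$.
\end{proposition}
\begin{proof}
It is finitely generated by (K4) of the Appendix, so we may check the rest at each prime $\p$. Put $D=D_\p$. By Lemma \ref{lem:support} we may replace $G/H$ by $(G/H)^D$. By Lemma \ref{lem:flags} this is a finite union of flag manifolds $Z/S$, on which $H$ acts through $H/D=S/(S\cap D)$. The Bruhat decomposition filters each of them by closed invariant subsets whose successive differences are complex representations of $H$. By the Thom isomorphism, $K^*_H((G/H)^D)$ is free over $R(H)$ and concentrated in degree $0$.
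\end{proof}

\subsection{The codimension 1 case}
A \emph{root} of $H$ is a character that occurs in $\lie g_\C$ and is non-trivial on $S$. A prime $\p$ of height at most one is \emph{singular} if some root is congruent to $1$ modulo $\p$. The zero ideal is not singular.

Let $\p$ have height at most one, and let $Z$ be the group of Lemma \ref{lem:flags} for $D=D_\p$. Then $\lie z_\C$ is the sum of $\lie s_\C$ and the weight spaces of the roots congruent to $1$. The subgroup $S\cap D$ is central in $Z$ and has codimension at most one in $S$. So $Z=S$ if $\p$ is not singular, and $Z$ has semisimple rank one if $\p$ is singular.

In the singular case exactly two roots $\alpha_\p^{\pm1}$ are congruent to $1$. An element of $N_Z(S)\setminus S$ normalises $DS=H$, and so defines an element $s_\p\in W$.

\begin{lemma}\label{lem:codim1}
Let $\p$ have height at most one. Restriction to $(G/H)^H=W$ embeds $(N_c)_\p$ in $\bigoplus_{w\in W}(R_c)_\p$. The embedding is onto if $\p$ is not singular. If $\p$ is singular, its image consists of the families $(a_w)$ such that $1-\alpha_\p$ divides $a_w-a_{s_\p w}$ for all $w$.
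\end{lemma}
\begin{proof}
Again we may replace $G/H$ by $(G/H)^D$. If $\p$ is not singular, this set is finite by Lemma \ref{lem:flags}. It is then fixed by $S$, so it equals $(G/H)^H$.

If $\p$ is singular, each component is a $2$-sphere rotated by $H$ through $\alpha_\p$, with poles $wH$ and $s_\p wH$ for some $w\in W$. By the Thom isomorphism, the $K$-theory of such a sphere is free on two classes whose restrictions to the poles are $(1,1)$ and $(1-\alpha_\p,0)$.
\end{proof}

\section{Change of group}\label{sec:change}
We now compare the summand $e_c\KK^G_k$ with $e_c\KK^H_k$, for a fixed $c$. The functors $\Res$ and $\Ind$ refer to the inclusion $H\leq G$. Put
\[
U:=e_c\one_k\in\KK^H_k,\qquad Y_c:=\Ind U=e_cC(G/H)_k,\qquad P_c:=Y_c^\vee .
\]
The object $U$ is the unit of $e_c\KK^H_k$, and its graded endomorphism ring is $R_c$.

\subsection{The splitting}
\begin{lemma}\label{lem:split}
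The object $e_c\one_k\in\KK^G_k$ is a retract of $Y_c$. Hence every $A\in e_c\KK^G_k$ is a retract of $Y_c\otimes A=\Ind\Res A$, naturally in $A$.
\end{lemma}
\begin{proof}
The de Rham operator gives a class $\beta\in\KK^L(C(L/H),\C)$. Its composite with the unit $\C\to C(L/H)$ is
\[
\varepsilon=\sum_i(-1)^i[\mathrm H^i(L/H;\C)]\in R(L).
\]
The torus $T$ acts trivially on cohomology. So $\varepsilon$ lies in $R(\Gamma)$, and we may also regard it as an element of $R(G)$. The Dolbeault operator of the flag variety gives a class $\delta\in\KK^G(C(G/L),\C)$ of index $1$, since the structure sheaf has only the constant sections and no higher cohomology. Induction from $L$ to $G$ is $R(G)$-linear, so the composite
\[
\C\longrightarrow C(G/L)\longrightarrow C(G/H)\xrightarrow{\Ind_L^G\beta}C(G/L)\xrightarrow{\ \delta\ }\C
\]
is $\varepsilon$. The character $\varepsilon$ takes rational values, so it is constant on the generators of the conjugates of $c$. Thus $e_c\varepsilon=\varepsilon(\gamma)e_c$, and it remains to show that $\varepsilon(\gamma)$ is a unit in $k$.

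The number $\varepsilon(\gamma)$ is the Lefschetz number of $g$ on $L/H$. The components of $L/H$ are indexed by $\Gamma/c$, and those preserved by $g$ are indexed by $N_\Gamma(c)/c$. Each of the latter is a torus with Lie algebra $\lie t/\lie t^\gamma$, on which $g$ acts by an affine map with linear part $\gamma$. Therefore
\[
\varepsilon(\gamma)=[N_\Gamma(c):c]\cdot\det(1-\gamma\mid\lie t/\lie t^\gamma).
\]
The determinant is a product of values $\Phi_j(1)$ of cyclotomic polynomials with $1<j$ and $j\mid d$. Each of these is $1$ or a prime dividing $d$. So $\varepsilon(\gamma)$ is a product of primes dividing $n$.
\end{proof}

\subsection{Generators}
\begin{lemma}\label{lem:abelian}
The localising subcategory $e_c\Boot^H_k$ is generated by $U$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cells} it is generated by the objects $e_cC(H/J)_k$. If $JS\neq H$, then $e_c$ restricts to zero on $J$, so this object is zero.

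If $JS=H$, then $H/J$ is a torus. As an $H$-space it is a product of unit circles $S(\chi)$ in one-dimensional representations. The algebra $C(S(\chi))$ is the quotient of the functions on the closed disc by the functions on the open disc, and both of these are $\KK^H$-equivalent to $\C$. So $C(S(\chi))$ lies in the thick subcategory generated by $\C$. This subcategory is closed under tensor products, so it contains $C(H/J)$.
\end{proof}

\begin{corollary}\label{cor:detect}
If $A\in\Boot^G_k$ and $F(A)=0$, then $A\cong0$.
\end{corollary}
\begin{proof}
For each $c$, the object $\Res(e_cA)$ lies in $e_c\Boot^H_k$, and $\KK^H_*(U,\Res(e_cA))=F_c(A)=0$. It is zero by Lemma \ref{lem:abelian}. Then $e_cA\cong0$ by Lemma \ref{lem:split}.
\end{proof}

\begin{proposition}\label{prop:add}
For $Q\in e_c\KK^G_k$, the conditions $\Res Q\in\add(U)$, $Q\in\add(Y_c)$ and $Q\in\add(P_c)$ are equivalent. The class of such objects contains $e_c\one_k$ and is closed under tensor products and duals.
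\end{proposition}
\begin{proof}
The $K$-theory of $\Res Y_c$ is the module $N_c$ of Proposition \ref{prop:proj}. Splitting an idempotent matrix over $R_c$, we find $V\in\add(U)$ and a map $V\to\Res Y_c$ that is an isomorphism on $K^H_*$. Its cone is zero by Lemma \ref{lem:abelian}. So $\Res Y_c\in\add(U)$, and the second condition implies the first.

Conversely, if $\Res Q\in\add(U)$, then $Q$ is a retract of $\Ind\Res Q\in\add(Y_c)$ by Lemma \ref{lem:split}. So the first two conditions agree. The objects of $\add(Y_c)$ are dualisable and $\Res$ is monoidal. Hence this class contains the unit and is closed under tensor products and duals. Duality therefore maps it onto itself, which gives $\add(P_c)=\add(Y_c)$.
\end{proof}

\section{The main construction}\label{sec:main}
We can now define the ring $\Lambda$. We prove parts (1) and (2) of Theorem \ref{thm:main} in \ref{sub:proj} and \ref{sub:dim}, and we make $\Lambda$ explicit in \ref{sub:res}.

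\begin{definition}
Let $\Lambda_c:=\KK^G_0(Y_c,Y_c)$ and $\Lambda:=\prod_c\Lambda_c$. Put $Y:=\bigoplus_cY_c$ and $P:=\bigoplus_cP_c$.
\end{definition}

Induction gives a ring homomorphism $R_c=\End(U)\to\Lambda_c$. By adjunction and duality,
\begin{equation}\label{eq:F}
F_c(A)\cong K^G_*(Y_c\otimes A)\cong\KK^G_*(P_c,A_k).
\end{equation}
So $F(A)$ is a countable graded left $\Lambda$-module, and this action extends that of $R$. The functor $F$ is homological and preserves countable sums.

\subsection{Projective objects}\label{sub:proj}
By Proposition \ref{prop:add} we have $\Res P_c\in\add(U)$. So $F(P)$ is concentrated in degree $0$, and it is finitely generated and projective over $R$. By \eqref{eq:F} it is the free module $\Lambda$, on which the endomorphisms of $P$ act by right multiplication. Hence:
\begin{equation}\label{eq:fgp}
\text{$\Lambda$ is a finitely generated projective left $R$-module.}
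\end{equation}
By (K4), $\Lambda$ is finite over the image of $R(G)\otimes k$, which is central. In particular $\Lambda$ is Noetherian.

Call an object \emph{projective} if it is a retract of a countable sum of copies of $P$ and $\Sigma P$. For projective $Q$ and any $B$, \eqref{eq:F} gives
\begin{equation}\label{eq:hom}
\KK^G_*(Q,B_k)\cong\Hom_\Lambda(F(Q),F(B)).
\end{equation}
Since idempotents split, every countable graded projective module is $F(Q)$ for a projective object $Q$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{prop:add} the object $\one_k=\bigoplus_ce_c\one_k$ is projective. We have $F(\one_k)=R$, and we apply \eqref{eq:hom}.
\end{proof}

\subsection{The global dimension}\label{sub:dim}
For an $R$-module $M$, the coinduced module $\Hom_R(\Lambda,M)$ is a left $\Lambda$-module by $(\lambda\varphi)(\mu)=\varphi(\mu\lambda)$.

\begin{lemma}\label{lem:coind}
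The $\Lambda$-module $\Hom_R(\Lambda,R)$ is projective. Every $\Lambda$-module $M$ is a direct summand of $\Hom_R(\Lambda,M)$.
\end{lemma}
\begin{proof}
We work with one $c$ at a time. Since $\Res P_c\in\add(U)$, for $V\in e_c\KK^H_k$ we have
\begin{equation}\label{eq:coind}
F_c(\Ind V)\cong\KK^H_*(\Res P_c,V)\cong\Hom_{R_c}(\Lambda_c,K^H_*(V)).
\end{equation}
These isomorphisms are natural in $V$. They are also natural for endomorphisms of $P_c$, so they are $\Lambda_c$-linear.

Taking $V=U$ gives $\Hom_{R_c}(\Lambda_c,R_c)\cong F(Y_c)$. This is projective because $Y_c\in\add(P_c)$.

Now take $V=\Res P_c$. The maps exhibiting $P_c$ as a retract of $\Ind\Res P_c$ are natural, so they commute with the endomorphisms of $P_c$. By \eqref{eq:coind}, $\Lambda_c$ is then a direct summand of $\Hom_{R_c}(\Lambda_c,\Lambda_c)$ as a bimodule. Tensoring with $M$, we see that $M$ is a direct summand of $\Hom_R(\Lambda,\Lambda)\otimes_\Lambda M$. By \eqref{eq:fgp} this module is $\Hom_R(\Lambda,M)$.
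\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:fgp}, projective $\Lambda$-modules are projective over $R$. Conversely let the $\Lambda$-module $M$ be projective over $R$. The functor $\Hom_R(\Lambda,-)$ preserves sums, so $\Hom_R(\Lambda,M)$ is a summand of a sum of copies of $\Hom_R(\Lambda,R)$. By Lemma \ref{lem:coind}, $M$ is projective over $\Lambda$. Applying this to syzygies gives $\pd_\Lambda M=\pd_RM$ for all $M$. By \eqref{eq:Rc} this is at most $\ell$.

For the lower bound take $M=F_1(C(G))=K^*(G/T)\otimes k$, which is finitely generated and of positive rank over $k$. If $k=\Q$, it is a non-zero module of finite length over $R_1=\Q[t_1^{\pm1},\dots,t_r^{\pm1}]$, so its projective dimension is $r$. Otherwise choose a prime $p$ that is not invertible in $k$. Then $M/pM$ is a non-zero finite module over $R_1=k[t_1^{\pm1},\dots,t_r^{\pm1}]$, so its projective dimension is $r+1$.
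\end{proof}

\subsection{Explicit description of the ring}\label{sub:res}
\begin{theorem}\label{thm:residue}
The ring $\Lambda_c$ is the subring of $\Fr_c\rtimes W$ consisting of the sums $\sum_wf_ww$ that satisfy the following conditions, for every prime $\p$ of height one and every $w\in W$.
\begin{enumerate}
\item If $\p$ is not singular, then $f_w\in(R_c)_\p$.
\item If $\p$ is singular, then $(1-\alpha_\p)f_w$ and $f_w+f_{s_\p w}$ lie in $(R_c)_\p$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $W$ acts on $C(G/H)$ by $(wf)(xH)=f(xwH)$. An element of $R(H)$ acts on $C(G/H)$ as the tensor product with the associated homogeneous bundle, and conjugation by $w$ changes this element by the usual action of $W$ on $R(H)$. So we have a ring homomorphism $j\colon R_c\rtimes W\to\Lambda_c$.

By adjunction and Proposition \ref{prop:add} there is an isomorphism of left $R_c$-modules
\[
\Lambda_c\cong\KK^H_0(\Res Y_c,U)\cong\Hom_{R_c}(N_c,R_c).
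\]
It sends $j(w)$ to restriction to the point $wH$. Thus $j$ is the transpose of the restriction map $N_c\to\bigoplus_WR_c$. By Lemma \ref{lem:codim1} for the zero ideal, $j$ becomes an isomorphism over $\Fr_c$.

The domain $R_c$ is finite over the image of $R(G)\otimes k$. So $\Fr_c$ is obtained by inverting the non-zero elements of this image, which are central in $\Lambda_c$. Since $\Lambda_c$ is torsion-free over $R_c$, we get inclusions of rings $R_c\rtimes W\subseteq\Lambda_c\subseteq\Fr_c\rtimes W$.

A finitely generated projective module over a normal Noetherian domain is the intersection of its localisations at the primes of height one. The localisation of the $R_c$-module $\Lambda_c$ at such a prime $\p$ consists of the families $(f_w)$ with $\sum_wf_wa_w\in(R_c)_\p$ for all $(a_w)\in(N_c)_\p$. By Lemma \ref{lem:codim1} these are the stated conditions.
\end{proof}

\begin{ex}
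If $G^0$ is a torus there are no roots, so $\Lambda_c=R_c\rtimes W_c$. For finite $G$ these are the rings of \cite{MNa}. For $G=O(2)$ we get $\Lambda=k[D_\infty]\times k\times k$, where $D_\infty$ is the infinite dihedral group.
\end{ex}

\begin{ex}
If $G$ is connected, then $F(A)=K^T_*(A)\otimes k$, and the conditions describe the ring of Demazure operators (compare \cite{KK,GKV,HLS}). For $G=SO(3)$ and $k=\Z$ we have $R=\Z[t^{\pm1}]$ with roots $t^{\pm1}$, and
\[
\Lambda=R\oplus R\cdot(1-t)^{-1}(1-s).
\]
This is smaller than $\End_{R(G)}(R)$, which contains $(t-t^{-1})^{-1}(1-s)$.
\end{ex}

\section{The spectral sequences}\label{sec:ss}
In this section we finish the proof of Theorem \ref{thm:main} and deduce the classification. The method is the Adams resolution, as developed in \cite{Chr,Mey}.

\subsection{Finite resolutions}
\begin{lemma}\label{lem:tower}
Let $A\in\Boot^G$. Consider a resolution of $F(A)$ by countable graded projective modules $F(Q_s)$, for $0\leq s\leq q$, with each $Q_s$ a projective object. Then it is induced by exact triangles
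\[
A_{s+1}\longrightarrow Q_s\longrightarrow A_s\longrightarrow\Sigma A_{s+1},\qquad A_0=A_k,\quad A_{q+1}=0.
\]
\end{lemma}
\begin{proof}
Suppose that $A_s\in\Boot^G_k$ has been constructed and that $F(A_s)$ is the $s$-th syzygy. By \eqref{eq:hom} the surjection $F(Q_s)\to F(A_s)$ comes from a map $Q_s\to A_s$. Let $A_{s+1}$ be its fibre. By the long exact sequence, $F(A_{s+1})$ is the next syzygy. At the last step $F(A_{q+1})=0$, so $A_{q+1}\cong0$ by Corollary \ref{cor:detect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
By part (1) we may apply Lemma \ref{lem:tower} with $q=\ell$. Any homological or cohomological functor turns the triangles into an exact couple with finitely many non-zero columns. Its spectral sequence converges strongly to the value of the functor on $A_k$. Maps lift to the resolutions, so the spectral sequence is natural and independent of choices from the second page on \cite[Section 4]{Chr}.

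For the functor $\KK^G_*(-,B_k)$, the first page is $\Hom_\Lambda(F(Q_\bullet),F(B))$ by \eqref{eq:hom}. This proves (3).

For (4) use the functor $F(-\otimes B)$, which takes values in $\Lambda$-modules. The restriction of $e_cQ_s$ to $H_c$ is a retract of a sum of copies of $U$ and $\Sigma U$. So the external product
\[
F(Q_s)\otimes_RF(B)\longrightarrow F(Q_s\otimes B)
\]
is an isomorphism. By \eqref{eq:fgp} the resolution $F(Q_\bullet)$ is projective over $R$. Hence the second page is $\Tor^R(F(A),F(B))$.

As a complex of $\Lambda$-modules, the first page is also $F(P\otimes B)\otimes_\Lambda F(Q_\bullet)$, where $\Lambda$ acts on the right of $F(P\otimes B)$ through $P$. The object $P\otimes Y$ is projective by Proposition \ref{prop:add}. So there is an isomorphism of bimodules
\[
F(P\otimes B)\cong\KK^G_*(P\otimes Y,B_k)\cong\Hom_\Lambda(F(P\otimes Y),F(B)).
\]
Thus the second page depends only on $F(A)$ and $F(B)$. The last assertion of (4) follows from part (2), since $\Hom_\Lambda(R,-)$ is exact.
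\end{proof}

\subsection{Classification}
\begin{corollary}\label{cor:short}
Let $A\in\Boot^G_k$ satisfy $\pd_RF(A)\leq1$. For every $B\in\KK^G_k$ there is a natural exact sequence
\[
0\to\Ext^1_\Lambda(F(\Sigma A),F(B))\to\KK^G_0(A,B)\to\Hom_\Lambda(F(A),F(B))\to0,
\]
in which the outer terms are taken in degree $0$. If also $B\in\Boot^G_k$, every isomorphism $F(A)\cong F(B)$ lifts to a $\KK^G$-equivalence.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}(1) the spectral sequence has two adjacent columns, which gives the exact sequence. A lift of an isomorphism has zero cone by Corollary \ref{cor:detect}.
\end{proof}

For projective dimension two we use the following case of a theorem of Bentmann and Meyer \cite[Section 2]{BM}. Let $P$ be a compact object of a $2$-periodic triangulated category with countable sums, and let its graded endomorphism ring be concentrated in degree $0$. Suppose that the functor $F$ represented by $P$ has countable values and vanishes only on zero objects. Then the isomorphism classes of objects $A$ with $\pd F(A)\leq2$ correspond bijectively to the isomorphism classes of pairs $(M,\delta)$. Here $M=M_0\oplus M_1$ is a countable graded module of projective dimension at most two, and $\delta\in\Ext^2(M_0,M_1)\oplus\Ext^2(M_1,M_0)$. The module attached to $A$ is $F(A)$.

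We have checked these hypotheses for $\Boot^G_k$ in Corollary \ref{cor:detect} and in \ref{sub:proj}. So Theorem \ref{thm:main}(1) gives:

\begin{corollary}\label{cor:class}
Suppose that $G$ has rank at most one and $1/n\in k$, or that $G$ has rank two and $k=\Q$. Then the $\KK^G$-equivalence classes in $\Boot^G_k$ correspond bijectively to the isomorphism classes of pairs $(M,\delta)$, where $M$ is any countable graded $\Lambda$-module and $\delta$ is as above. If $G$ has rank one and $k=\Q$, then $\delta$ is always zero.
\end{corollary}

\begin{rem}
By \cite{GS}, two isometrically shift-absorbing actions of $G$ on stable Kirchberg algebras are cocycle conjugate if and only if they are $\KK^G$-equivalent. So for such actions in $\Boot^G_k$, Corollaries \ref{cor:short} and \ref{cor:class} are classifications up to cocycle conjugacy.
\end{rem}

\section{The primes dividing the number of components}\label{sec:converse}
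We end by proving Theorem \ref{thm:converse}, so now $k$ is any subring of $\Q$. The idea is that a finite resolution would express $e_1$ as an Euler characteristic with coefficients in $k$.

The previous sections always apply with coefficients in $\Q$. In particular we have the fields $\Fr_c$ and the homological functors
\[
h_c(A):=K^{H_c}_*(A)\otimes_{R(H_c)}\Fr_c .
\]
When $h_c(A)$ has finite dimension, put $\rk_c(A):=\dim h_c(A)_0-\dim h_c(A)_1$. This number is additive on exact triangles.

\begin{lemma}\label{lem:trace}
The map $R(G)\otimes\Q\to\prod_c\Fr_c$ is injective. For every $Q\in\Fin^G_k$ there is an element $\tau(Q)\in R(G)\otimes k$ whose image in $\Fr_c$ is $\rk_c(Q)$ for all $c$.
\end{lemma}
\begin{proof}
By the proof of Lemma \ref{lem:split}, the unit $e_c\one_\Q\to Y_c$ is split injective. On $K^G_0$ it induces the restriction $e_c(R(G)\otimes\Q)\to R_c$, which gives the first statement.

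By Lemma \ref{lem:abelian} the external product $h_c(A)\otimes h_c(B)\to h_c(A\otimes B)$ is an isomorphism for $A\in\Boot^G$. So $h_c$ is a symmetric monoidal functor from $\Boot^G_k$ to super vector spaces over $\Fr_c$. The object $Q$ is dualisable in $\Boot^G_k$, and we let $\tau(Q)\in\End(\one_k)=R(G)\otimes k$ be the trace of its identity. Symmetric monoidal functors preserve traces, and the trace of the identity of $h_c(Q)$ is $\rk_c(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose first that $1/n\in k$. Then $P\in\add(Y)\subseteq\Fin^G_k$. For $A\in\Fin^G_k$ the module $F(A)$ is finitely generated by (K4), so it has a finite resolution by finitely generated projective modules. By Lemma \ref{lem:tower}, $A$ lies in the thick subcategory generated by $P$. The graded endomorphism ring of $P$ is $\Lambda^{\mathrm{op}}$. It has finite global dimension, because the left and right global dimensions of a Noetherian ring agree.

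Conversely let $P'$ generate $\Fin^G_k$, and suppose that $\Lambda'=\KK^G_*(P',P')$ has finite global dimension. Write $F'=\KK^G_*(P',-)$. By (K4) the ring $\Lambda'$ is Noetherian and the module $F'(\one_k)$ is finitely generated. Let $\rho=ne_1\in R(G)$ be the regular representation of $\Gamma$, and consider the submodule
\[
M:=\rho\cdot F'(\one_k).
\]
It has a finite resolution by finitely generated graded projective modules. These have the form $F'(Q_s)$ with $Q_s\in\add(P'\oplus\Sigma P')$, for $0\leq s\leq q$.

Now tensor with $\Q$. We have $M\otimes\Q=F'(E)$ for the object $E:=e_1\one_\Q$. The construction of Lemma \ref{lem:tower}, applied to $F'$, gives triangles
\[
A_{s+1}\longrightarrow(Q_s)_\Q\longrightarrow A_s\longrightarrow\Sigma A_{s+1}
\]
with $A_0=E$ and $F'(A_{q+1})=0$. The object $E$ is a retract of $\one_\Q$, so all these objects lie in the thick subcategory generated by $P'_\Q$. Hence $A_{q+1}\cong0$. By additivity,
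\[
\sum_s(-1)^s\rk_c(Q_s)=\rk_c(E)=
\begin{cases}1&\text{if }c=1,\\0&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lem:trace} it follows that $e_1=\sum_s(-1)^s\tau(Q_s)$, so $e_1\in R(G)\otimes k$. The coefficient of the trivial representation in $e_1=\rho/n$ is $1/n$. Therefore $1/n\in k$.
\end{proof}

\appendix
\section{Equivariant Kasparov theory}
Here we collect the background used above. The group $G$ is any compact Lie group.

\subsection{Standard facts}
For (K1) and (K2) see \cite{Kas,MN06}. For (K3) see \cite{Kas,DEM,Ill}. For (K4) see \cite{SegR,SegK}.

\smallskip\noindent\textbf{(K1)}
The category $\KK^G$ is triangulated and $2$-periodic. It has countable sums, so idempotents split. The minimal tensor product makes it symmetric monoidal, and is exact and compatible with sums. Extensions of commutative $G$-algebras give exact triangles. The graded endomorphism ring of $\C$ is $R(G)$, in degree $0$. The functor $K^G_*=\KK^G_*(\C,-)$ has countable values and preserves countable sums.

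\smallskip\noindent\textbf{(K2)}
For $J\leq G$, restriction is monoidal and is left adjoint to induction. Both are exact and preserve sums. There is a natural isomorphism $\Ind(V\otimes\Res A)\cong(\Ind V)\otimes A$. In particular induction is $R(G)$-linear.

\smallskip\noindent\textbf{(K3)}
For a complex representation $V$ there is a Thom isomorphism $C_0(V)\cong\C$. A compact smooth $G$-manifold $M$ is a finite $G$-CW complex. So $C(M)$ lies in the thick subcategory generated by the algebras $C(G/J)$. If $M$ is closed, then $C(M)$ is dualisable with dual $C_0(TM)$. An invariant Dirac type operator on $M$ then gives a class in $\KK^G_0(C(M),\C)$, whose composite with the unit $\C\to C(M)$ is its equivariant index.

\smallskip\noindent\textbf{(K4)}
The ring $R(G)$ is Noetherian, and $R(J)$ is finite over it for every $J\leq G$. So the equivariant $K$-theory of a finite $G$-CW pair is finitely generated. By (K3), the groups $\KK^G_*(A,B)$ are finitely generated over $R(G)\otimes k$ for $A,B\in\Fin^G_k$.

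\subsection{Coefficients}
Write $k$ as the colimit of a sequence $\Z\to\Z\to\cdots$. The homotopy colimit of the corresponding sequence $\C\to\C\to\cdots$ is $\one_k$. It is represented by a UHF algebra with trivial action, and $A_k=A\otimes\one_k$. An object is \emph{$k$-local} if every prime invertible in $k$ acts invertibly on it.

The functor $A\mapsto A_k$ is left adjoint to the inclusion of the $k$-local objects, and $K^G_*(A_k)=K^G_*(A)\otimes k$. The category $\KK^G_k$ is linear over $R(G)\otimes k$. So an idempotent $e$ of this ring determines a natural summand $eA$ of each $k$-local object $A$.

\subsection{The bootstrap class}
By definition \cite{DEM}, $\Boot^G$ is the localising subcategory generated by the algebras $\Ind_J^GM_d(\C)$, for all subgroups $J$ and all actions of $J$ on matrix algebras.

\begin{lemma}\label{lem:cells}
The localising subcategory $\Boot^G$ is generated by the algebras $C(G/J)$. Restriction to a subgroup preserves the bootstrap class.
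\end{lemma}
\begin{proof}
An action of $J$ on $M_d(\C)$ is a homomorphism $J\to PU(d)$, so $J$ acts on $X=\C P^{d-1}$. The Dolbeault operator of $X$ has index $1$. Hence $M_d(\C)$ is a retract of $C(X)\otimes M_d(\C)$ in $\KK^J$. The latter is the endomorphism algebra of the $PU(d)$-equivariant bundle $\Hom(\mathcal O(-1),\C^d)$, so it is equivariantly Morita equivalent to $C(X)$.

Thus $\Ind_J^GM_d(\C)$ is a retract of $C(G\times_JX)$, and the first statement follows from (K3). The second follows by applying (K3) to the action of the subgroup on $G/J$.
\end{proof}

\end{document}
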